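\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,lmodern}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}

\title[An elementary proof of the Ginibre Poincar\'e inequality]
{An elementary proof of the optimal Poincar\'e inequality\\
for the complex Ginibre log-gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short real-variable proof of the optimal Poincar\'e inequality of
  Chafa\"i and Suzuki for symmetric observables of the complex Ginibre
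  log-gas. A Fourier series in the angles of the particles reduces it to a
  Hardy inequality on the half-line, which takes one application of the
  Cauchy--Schwarz inequality. The proof is self-contained. It needs no
  $\bar\partial$ estimate, holomorphic projection, division of entire
  functions, or Hermite expansion. It also covers rotationally invariant
  non-quadratic potentials, without H\"ormander's theorem.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction and main result}

This note concerns the complex Ginibre log-gas with $n\geq1$ particles, that
is, the probability measure on $\C^n\equiv\R^{2n}$ defined by
\begin{equation}\label{eq:mu}
  \mathrm{d}\mu_n=\frac{1}{c_n}|V_n(z)|^2\e^{-n|z|^2}\dd z
  \quad\text{with}\quad
  V_n(z)=\prod_{j<l}(z_l-z_j)=\det[z_l^{j-1}]_{1\leq j,l\leq n},
\end{equation}
where $c_n$ is the normalizing constant. It was found by \citet{Ginibre} as
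the eigenvalue distribution of a matrix with independent complex Gaussian
entries. For $n\geq2$ it is neither a product measure nor log-concave.
\citet*{BCF} showed that it satisfies a Poincar\'e inequality, with a constant
that may depend on $n$. For symmetric observables, the best constant was
determined independently by \citet{Chafai} and \citet{Suzuki}. Our purpose is
to give a simpler proof of their theorem.

\subsection{Main result}

A function on $\C^n$ is called \emph{symmetric} if it is unchanged by
permutations of $z_1,\ldots,z_n$. We write $\nabla$ for the Euclidean
gradient, and $H^1_\R(\mu_n)$ for the completion of
$\mathcal{C}^\infty_c(\C^n,\R)$ in the norm
$(\int(f^2+|\nabla f|^2)\dd\mu_n)^{1/2}$. As usual we view it as a subspace of
$L^2(\mu_n)$, the density being smooth and positive outside a closed null set.
We also set
\[
  \varphi_\Re(z)=\Re(z_1+\cdots+z_n)
  \quad\text{and}\quad
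  \varphi_\Im(z)=\Im(z_1+\cdots+z_n).
\]

\begin{theorem}[Optimal Poincar\'e inequality of Chafa\"i and Suzuki]
  \label{th:main}
  Let $n\geq1$. Every symmetric $f\in H^1_\R(\mu_n)$ satisfies
  \begin{equation}\label{eq:pi}
    \Var_{\mu_n}(f)\leq\frac{1}{2n}\int_{\C^n}|\nabla f|^2\dd\mu_n,
  \end{equation}
  and the two sides are equal when $f=a\varphi_\Re+b\varphi_\Im$ with
  $a,b\in\R$.
\end{theorem}

The proof is in Section \ref{se:proof:main}. We expand $V_nf$ in a Fourier
series in the $n$ angles. Each coefficient is a function of the $n$ radii, and
comes with its own \emph{product} measure. If $f$ is real and centered, the
frequencies $k\in\Z^n$ with $k_1+\cdots+k_n\leq0+1+\cdots+(n-1)$ carry at
least half of the variance. Such a $k$ has a negative entry, or has two equal
entries, or is a permutation of $(0,1,\ldots,n-1)$. The coefficient vanishes
on a face of the boundary in the first case, and has mean zero in the other
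two. In all cases, a one-dimensional Hardy inequality bounds it in terms of
its gradient.

\subsection{Earlier proofs}

The proofs of \citet[Sec.~2]{Chafai} and \citet[Sec.~2]{Suzuki} project $V_nf$
onto the Bargmann--Fock space of entire functions, and then use three facts.
\begin{enumerate}
\item The Gaussian $\bar\partial$ estimate controls the distance to this
  space. It comes from the basis of complex Hermite polynomials, from the
  spectrum of the $\bar\partial$-Laplacian, or from the $L^2$ theory of
  \citet{Hormander}.
\item An antisymmetric entire function is divisible by $V_n$.
\item Centered holomorphic functions are orthogonal in $L^2(\mu_n)$ to
  antiholomorphic ones, so that the projection retains at most half of the
  variance.
\end{enumerate}
The four further proofs in \citet{Chafai} treat (1) in other ways and keep (2)
and (3). The theorem is also recovered by a complex-analytic argument in
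\citet{Rosenzweig}. In their work on Poincar\'e inequalities for the
one-component plasma, \citet[Sec.~3.2 and 4.8]{BoursierLeble} first remove
from a real observable its positive modes under global rotations, and then
apply an inequality involving the projection of the Vandermonde transform.

Here the space of entire functions does not appear at all. Separating
variables leaves from (1) only the calculus inequality of Lemma
\ref{le:hardy}, which we prove directly. In place of (2) we count the entries
of $k$, and in place of (3) we use that a real function has a symmetric
Fourier spectrum.

\subsection{Non-quadratic potential}

The quadratic potential enters the proof of \eqref{eq:pi} only through the
Hardy inequality. We therefore obtain, at almost no cost, the following
extension, which \citet[Th.~1.14(1)]{Chafai} derives from the
H\"ormander--Berndtsson estimate.

\begin{theorem}[Rotationally invariant potentials]\label{th:nonquad}
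  Let $n\geq1$ and $\rho>0$. Let $Q\in\mathcal{C}^2(\R^2,\R)$ be rotationally
  invariant with $\Delta Q\geq2\rho$, and let $\mu_n^Q$ be the probability
  measure on $\C^n$ with density proportional to
  $|V_n(z)|^2\e^{-n\sum_jQ(z_j)}$. Every symmetric
  $f\in\mathcal{C}^\infty_c(\C^n,\R)$ satisfies
  \[
    \Var_{\mu_n^Q}(f)\leq\frac{1}{\rho n}\int_{\C^n}|\nabla f|^2\dd\mu_n^Q.
  \]
\end{theorem}

The few changes needed are given in Section \ref{se:proof:nonquad}.

\subsection{About this note}

Neither theorem is new, and several ingredients of the proof are borrowed.
Multiplying by $V_n$, which commutes with the Cauchy--Riemann operators, is
the starting point of \citet{Chafai} and \citet{Suzuki}, who also draw the
factor $1/2$ from reality and rotation invariance. Discarding the positive
rotation modes outright is the idea of \citet{BoursierLeble} recalled above.
That integrating out the angles produces product measures is the observation
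of \citet{Kostlan}, which \citet[Th.~1.12]{Chafai} applies to observables
depending only on the radii. For $m\geq0$, Lemma \ref{le:hardy} is a form of
the classical Poincar\'e inequality for Gamma laws, and its proof follows the
standard argument for Chernoff-type variance bounds, see \citet{Cacoullos} and
\citet{Klaassen}. The tensorization step in Lemma \ref{le:low} is the
inequality of \citet{EfronStein}. What this note adds is that Kostlan's
decoupling, applied to each angular frequency, reduces the sharp inequality
for \emph{all} symmetric observables to dimension one.

\section{Proof of Theorem \ref{th:main}}
\label{se:proof:main}

We begin by expressing the energy and the variance through angular Fourier
coefficients. Next we prove the Hardy inequality and apply it to the low
frequencies. The theorem follows by summation, and the equality cases are
checked last.

In Lemmas \ref{le:fourier} and \ref{le:low}, the function $f$ is symmetric, is
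the sum of a real constant and an element of $\mathcal{C}^\infty_c(\C^n,\R)$,
and satisfies $\int f\dd\mu_n=0$.

\subsection{Angular Fourier expansion}

Here we use that $f$ is real. Write $z_j=r_j\e^{\ii\theta_j}$. For $m\in\Z$
and $k\in\Z^n$, define measures on $(0,\infty)$ and $(0,\infty)^n$, and an
integer $\ell(k)$, by
\[
  \mathrm{d}\nu_m=r^{2m+1}\e^{-nr^2}\dd r,
  \qquad
  \nu_k=\nu_{k_1}\otimes\cdots\otimes\nu_{k_n},
  \qquad
  \ell(k)=k_1+\cdots+k_n-\frac{n(n-1)}{2}.
\]
With $z^k=z_1^{k_1}\cdots z_n^{k_n}$ and $\kappa=((2\pi)^nc_n)^{-1/2}$, the
coefficients of a bounded measurable function $u$ are
\begin{equation}\label{eq:coef}
  u_k(r)=\kappa\int_{[0,2\pi]^n}u(z)V_n(z)z^{-k}\dd\theta,
  \qquad r\in(0,\infty)^n.
\end{equation}
The Parseval identity in $\theta$ for $uV_n$ and $vV_n$, integrated in $r$,
reads
\begin{equation}\label{eq:parseval}
  \int u\bar v\dd\mu_n=\sum_{k\in\Z^n}\int u_k\overline{v_k}\dd\nu_k.
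\end{equation}

\begin{lemma}[Energy and variance]\label{le:fourier}
  We have
  \[
    \int|\nabla f|^2\dd\mu_n=\sum_{k\in\Z^n}\int|\nabla f_k|^2\dd\nu_k
    \quad\text{and}\quad
    \int f^2\dd\mu_n\leq2\sum_{\ell(k)\leq0}\int|f_k|^2\dd\nu_k.
  \]
\end{lemma}

\begin{proof}
  The derivation $D_j=\partial_{r_j}+\ii r_j^{-1}\partial_{\theta_j}$
  annihilates $z_1,\ldots,z_n$, hence also $V_nz^{-k}$. A derivative in
  $\theta_j$ integrates to zero, so \eqref{eq:coef} gives
  $\partial_{r_j}f_k=(D_jf)_k$. Since $f$ is real,
  $|\nabla f|^2=\sum_j|D_jf|^2$. The identity now follows from
  \eqref{eq:parseval} with $u=v=D_jf$.

  Next, $V_nz^{-k}$ is homogeneous of degree $-\ell(k)$, so for $t\in\R$ the
  function $z\mapsto f(\e^{\ii t}z)$ has coefficients $\e^{\ii\ell(k)t}f_k$.
  By \eqref{eq:parseval},
  \[
    \int f(\e^{\ii t}z)f(z)\dd\mu_n(z)=\sum_{s\in\Z}p_s\e^{\ii st}
    \quad\text{where}\quad
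    p_s=\sum_{\ell(k)=s}\int|f_k|^2\dd\nu_k\geq0.
  \]
  The left-hand side is real for all $t$. Hence $p_{-s}=p_s$, and
  $\int f^2\dd\mu_n=\sum_sp_s\leq2\sum_{s\leq0}p_s$.
\end{proof}

\subsection{Hardy inequality on the half-line}

Here we use the confining potential.

\begin{lemma}[Hardy inequality]\label{le:hardy}
  Let $m\in\Z$, and define $c\geq0$ by $nc^2=\max(m+1,0)$. Let
  $g:(0,\infty)\to\C$ be $\mathcal{C}^1$, and, if $c=0$, assume that $g$
  extends continuously to $0$. Then
  \[
    4n\int|g-g(c)|^2\dd\nu_m\leq\int|g'|^2\dd\nu_m.
  \]
\end{lemma}

\begin{proof}
  The function $w(r)=r^{2m+2}\e^{-nr^2}$ decreases to $0$ on $(c,\infty)$,
  increases from $0$ on $(0,c)$ if $c>0$, and satisfies
  \begin{equation}\label{eq:w}
    |w'(r)|\dd r=2|nr^2-m-1|\dd\nu_m\geq2n|r^2-c^2|\dd\nu_m.
  \end{equation}
  On the interval $I_r$ with endpoints $c$ and $r$, the Cauchy--Schwarz
  inequality gives
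  \[
    |g(r)-g(c)|^2
    \leq\frac{|r^2-c^2|}{2}\int_{I_r}|g'(t)|^2\frac{\mathrm{d}t}{t}.
  \]
  For $t\neq c$, the integral of $|w'|$ over $\{r:t\in I_r\}$ is $w(t)$. Thus,
  by the Tonelli theorem,
  \[
    4n\int|g-g(c)|^2\dd\nu_m
    \leq\int_0^\infty|w'(r)|\int_{I_r}|g'(t)|^2\frac{\mathrm{d}t}{t}\dd r
    =\int_0^\infty|g'(t)|^2\frac{w(t)}{t}\dd t
    =\int|g'|^2\dd\nu_m.\qedhere
  \]
\end{proof}

\subsection{Low frequencies}

Here we use that $f$ is symmetric and centered.

\begin{lemma}[Low frequencies]\label{le:low}
  If $k\in\Z^n$ and $\ell(k)\leq0$, then
  \[
    4n\int|f_k|^2\dd\nu_k\leq\int|\nabla f_k|^2\dd\nu_k.
  \]
\end{lemma}

\begin{proof}
  Suppose that $k_j<0$ for some $j$. By \eqref{eq:coef}, $f_k\to0$ as
  $r_j\to0$, the other radii being fixed. We apply Lemma \ref{le:hardy} in
  $r_j$, with $c=0$ and $g(c)=0$, and integrate over the other radii.

  Suppose now that all $k_j\geq0$, so that $\nu_k$ is finite. As $fV_n$ is
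  antisymmetric, averaging over permutations of the variables gives
  \[
    \int f_k\dd\nu_k
    =\kappa\int_{\C^n}fV_n\,\bar z^k\,\e^{-n|z|^2}\dd z
    =\frac{\kappa}{n!}\int_{\C^n}fV_n\,
    \overline{\det[z_l^{k_j}]_{j,l}}\;\e^{-n|z|^2}\dd z=0.
  \]
  Indeed, the determinant is zero if two entries of $k$ are equal. Otherwise,
  $\ell(k)\leq0$ forces $k$ to be a permutation of $(0,1,\ldots,n-1)$, the
  determinant is $\pm V_n$, and the integral is a multiple of
  $\int f\dd\mu_n=0$.

  It remains to tensorize. Let $P_j$ take the mean in $r_j$ with respect to
  the normalization of $\nu_{k_j}$. These are commuting orthogonal projections
  of $L^2(\nu_k)$, so $I-P_1\cdots P_n\leq\sum_j(I-P_j)$. We have
  $f_k\in L^2(\nu_k)$ by \eqref{eq:parseval}, and we have just seen that
  $P_1\cdots P_nf_k=0$. Therefore
  \[
    \int|f_k|^2\dd\nu_k
    \leq\sum_{j=1}^n\int|f_k-P_jf_k|^2\dd\nu_k
    \leq\frac{1}{4n}\sum_{j=1}^n\int|\partial_{r_j}f_k|^2\dd\nu_k.
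  \]
  The last step is Lemma \ref{le:hardy} in $r_j$, since the mean of a function
  is its nearest constant in $L^2$.
\end{proof}

\subsection{Proof of the Poincar\'e inequality}

Lemmas \ref{le:fourier} and \ref{le:low} give
\begin{equation}\label{eq:chain}
  \int|\nabla f|^2\dd\mu_n
  \geq\sum_{\ell(k)\leq0}\int|\nabla f_k|^2\dd\nu_k
  \geq4n\sum_{\ell(k)\leq0}\int|f_k|^2\dd\nu_k
  \geq2n\int f^2\dd\mu_n.
\end{equation}
Subtracting the mean, we get \eqref{eq:pi} for all symmetric elements of
$\mathcal{C}^\infty_c(\C^n,\R)$. These are dense among the symmetric elements
of $H^1_\R(\mu_n)$, because averaging over permutations is a contraction of
$H^1_\R(\mu_n)$ which preserves $\mathcal{C}^\infty_c(\C^n,\R)$ and fixes
symmetric functions. Both sides of \eqref{eq:pi} are continuous on
$H^1_\R(\mu_n)$, so the inequality holds as stated.

\subsection{Proof of sharpness}

Let $\varphi=a\varphi_\Re+b\varphi_\Im$, so that $\varphi(z)=v\cdot z$ with
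$v=(a,b,\ldots,a,b)\in\R^{2n}$. It is symmetric. It lies in $H^1_\R(\mu_n)$ as
the limit of $\chi(\cdot/R)\varphi$ when $R\to\infty$, where
$\chi\in\mathcal{C}^\infty_c(\C^n,\R)$ equals $1$ near $0$. Translations along
$v$ leave $V_n$ unchanged, so the density $\psi$ of $\mu_n$ satisfies
$v\cdot\nabla\psi=-2n\varphi\psi$. Integrating this by parts against $1$ and
against $\varphi$, we find
\[
  \int\varphi\dd\mu_n=0
  \quad\text{and}\quad
  2n\int\varphi^2\dd\mu_n=|v|^2=\int|\nabla\varphi|^2\dd\mu_n.
\]
This is equality in \eqref{eq:pi}, and Theorem \ref{th:main} is proved.\qed

\section{Proof of Theorem \ref{th:nonquad}}
\label{se:proof:nonquad}

\begin{proof}
  View $Q$ as a function of the radius and set $M(r)=\frac n2rQ'(r)$. Then
  $M(0)=0$ and $M'(r)=\frac n2r\Delta Q\geq\rho nr$. In particular
  $Q(r)\geq Q(0)+\frac\rho2r^2$, so $\e^{-nQ}$ has at least Gaussian decay.
  Replace $\e^{-nr^2}$ by $\e^{-nQ(r)}$ in the definitions of $\nu_m$ and $w$,
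  and $c_n$ by the normalizing constant of $\mu_n^Q$. Define $c\geq0$ by
  $M(c)=\max(m+1,0)$. Then $w$ is monotone on each side of $c$ as before, and
  \eqref{eq:w} becomes
  \[
    |w'(r)|\dd r=2|M(r)-m-1|\dd\nu_m
    \geq2|M(r)-M(c)|\dd\nu_m
    \geq\rho n|r^2-c^2|\dd\nu_m.
  \]
  Lemmas \ref{le:hardy} and \ref{le:low} thus hold with $2\rho n$ in place of
  $4n$, while Lemma \ref{le:fourier} is unchanged. Hence \eqref{eq:chain}
  holds for $\mu_n^Q$, with final constant $\rho n$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Bolley et~al.(2018)Bolley, Chafa\"i, and Fontbona]{BCF}
F.~Bolley, D.~Chafa\"i, and J.~Fontbona.
Dynamics of a planar Coulomb gas.
\emph{Ann. Appl. Probab.}, 28(5):3152--3183, 2018.

\bibitem[Boursier and Lebl\'e(2026)]{BoursierLeble}
J.~Boursier and T.~Lebl\'e.
Existence of a fluid phase for the two-dimensional one-component plasma.
Preprint arXiv:2611.17174, 2026.

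\bibitem[Cacoullos(1982)]{Cacoullos}
T.~Cacoullos.
On upper and lower bounds for the variance of a function of a random variable.
\emph{Ann. Probab.}, 10(3):799--809, 1982.

\bibitem[Chafa\"i(2026)]{Chafai}
D.~Chafa\"i.
An optimal Poincar\'e inequality for the complex Ginibre log-gas.
Preprint arXiv:2608.19358, 2026.

\bibitem[Efron and Stein(1981)]{EfronStein}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
\emph{Ann. Statist.}, 9(3):586--596, 1981.

\bibitem[Ginibre(1965)]{Ginibre}
J.~Ginibre.
Statistical ensembles of complex, quaternion, and real matrices.
\emph{J. Math. Phys.}, 6:440--449, 1965.

\bibitem[H\"ormander(1965)]{Hormander}
L.~H\"ormander.
$L^2$ estimates and existence theorems for the $\bar\partial$ operator.
\emph{Acta Math.}, 113:89--152, 1965.

\bibitem[Klaassen(1985)]{Klaassen}
C.~A.~J. Klaassen.
On an inequality of Chernoff.
\emph{Ann. Probab.}, 13(3):966--974, 1985.

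\bibitem[Kostlan(1992)]{Kostlan}
E.~Kostlan.
On the spectra of Gaussian matrices.
\emph{Linear Algebra Appl.}, 162--164:385--388, 1992.

\bibitem[Rosenzweig(2026)]{Rosenzweig}
M.~Rosenzweig.
Uniform logarithmic Sobolev inequalities for the 2D Coulomb gas at the
diffusive temperature scale.
Preprint arXiv:2608.24863, 2026.

\bibitem[Suzuki(2026)]{Suzuki}
K.~Suzuki.
Spectral gap for unlabelled Ginibre interacting Brownian motion.
Preprint arXiv:2608.17437, 2026.

\end{thebibliography}
}

\end{document}
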